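\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\ci{\mathrm{i}}
\def\ud{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Sdet}{\operatorname{Sdet}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\FF}{\mathrm{FF}}

\begin{document}

\centerline{\LARGE Periodic Orbit Theory of Multi-Point}
\vspace{0.3cm}
\centerline{\LARGE Parametric Spectral Correlations}
\vspace{1.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vspace{0.5cm}
We study the joint fluctuations of the spectra of a chaotic quantum
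system at any number $n$ of values of its external parameters, with or
without time reversal symmetry. The perturbations may be smooth,
localized, or both, so the action changes of the orbits need not be
Gaussian. Under the usual assumptions of periodic orbit theory we derive
the complete expansions of all $n$-point parametric correlation
functions, including their oscillatory terms. We show that in the time
domain these expansions have a positive radius of convergence, and that
their analytic continuations add up to the exact result of Random Matrix
Theory, both below and above the Heisenberg time.
\vspace{1cm}

\noindent PACS numbers: 03.65.Sq, 05.45.Mt.

\section{Introduction}

On the scale of their mean spacing, the energy levels of a classically
chaotic quantum system fluctuate like the eigenvalues of a large random
matrix \cite{BGS84}. We consider systems without spin and without
geometric symmetries. The statistics then depend only on whether time
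reversal symmetry (TRS) is present, and they are those of the orthogonal
or of the unitary ensembles of Random Matrix Theory (RMT).

If the system depends on external parameters, the motion of the levels
is universal too. Simons and Altshuler found the two-point function of
two spectra that are related by a smooth perturbation \cite{SA93}.
Localized perturbations give a larger family of universal functions,
labelled by scattering phase shifts \cite{SMS02,MSS03}. A full
description of the level motion requires the joint correlations of
arbitrarily many spectra. Closed forms for these are known in certain
cases without TRS \cite{KF99,SMS02}.

Semiclassical theory explains universality through periodic orbits. For
a single spectrum, the diagonal approximation \cite{HO84,Ber85} and the
orbit pairs that differ in encounters \cite{SR01,MHBHA05} give the form
factor below the Heisenberg time. Longer times were reached with
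pseudo-orbits and the Riemann--Siegel lookalike formula
\cite{BK90,HMABH07,KM07,MHABH09}. The $n$-point functions of a single
spectrum without TRS were obtained in the diagonal approximation in
\cite{NM09}, and the corrections to their non-oscillatory parts were
shown to cancel in \cite{MN18b}. The first orders with TRS are given in
\cite{MN18a}. For a recent review see \cite{MS26}.

Less has been done for parametric correlations. Following work on the
diagonal approximation (see \cite{OLM98}), Kuipers and Sieber
\cite{KS07} derived the small $\tau$ expansion of the parametric form
factor. They matched it with RMT to all orders without TRS and up to
$\tau^7$ with TRS. Nagao et al.\ treated a change of magnetic field
\cite{NBMSHH07}. Both works concern the two-point function, times below
the Heisenberg time, and Gaussian action changes. For a point scatterer
the first few terms were found in \cite{Sie00}.

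In this article we remove all of these restrictions, for systems with
and without TRS. We treat the $n$-point function at $n$ arbitrary
parameter values, and we allow the action changes to contain jumps as
well as a Gaussian part. The periodic orbit expansion then consists of
finitely many series. Our main result, stated in section~\ref{sec:sum},
is that each series converges for small times, and that an explicit
continuation rule turns them into the exact RMT correlation function at
all times. The semiclassical input is listed in section~\ref{sec:semi}
and is assumed, as it is in the works above. The summation involves no
further approximation.

Section~\ref{sec:def} defines the correlation functions, and
section~\ref{sec:rmt} gives their RMT form. The diagonal and
off-diagonal terms are derived in sections~\ref{sec:semi}
and~\ref{sec:off} and summed in section~\ref{sec:sum}.
Section~\ref{sec:ex} contains explicit formulae for $n=2$ and $n=3$, and
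section~\ref{sec:con} our conclusions. Two technical steps are carried
out in the appendices.

Several of our tools come from earlier work. The rule that all stretches
of an encounter receive the same action change is from
\cite{KS07,NBMSHH07}. Encounter sums were turned into matrix integrals
in \cite{MHBHA05,MHABH09,MN18b}. The saddle points behind the
oscillatory terms are those of Andreev and Altshuler \cite{AA95}, and
the circular ensembles are treated by Zirnbauer's method \cite{Zir96a}.
The link between stationary phase series and integrals over level sets
is classical \cite{AGV88}.

\section{The parametric correlation functions}\label{sec:def}

Let $X_1,\ldots,X_n$ be points in parameter space that are classically
close to a point $X_0$. They need not be distinct, and the symmetry of
the system is the same at all of them. We set $\kappa=2$ with TRS and
$\kappa=1$ without. Let $\bar N(E,X)$ be the mean staircase, $\bar d$
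the mean density of states, and $T_H=2\pi\hbar\bar d$ the Heisenberg
time. We unfold by choosing energies $E_j$ with
$\bar N(E_j,X_j)=\bar N(E,X_0)$, and define
\begin{equation}
R_n(\eta_1,\ldots,\eta_n)=\Big\langle\prod_{j=1}^n d_j(\eta_j)\Big\rangle_E\;,
\qquad
d_j(\eta)=\frac{d^{\text{osc}}(E_j+\eta/\bar d,X_j)}{\bar d}\;.
\end{equation}

For $\Re s>0$ let $\zeta_j^\pm(s)$ be the spectral determinant at
parameter $X_j$ and energy $E_j\pm\ci s/(2\pi\bar d)$, with its smooth
factor $\ee^{\mp\ci\pi\bar N}$ removed. Then
$d_j(\eta)=\sum_\pm(\partial_s\ln\zeta_j^\pm)(0^+\mp2\pi\ci\eta)$. Hence
$R_n$ is a sum, over signs $r_j=\pm$, of boundary values of
\begin{equation}
\cC(s)=\Big\langle\prod_{j=1}^n\partial_{s_j}\ln\zeta_j^{r_j}(s_j)\Big\rangle\;.
\end{equation}
We fix the signs from now on. Let $w_0$ be the set of $j$ with $r_j=+$,
and let $p=|w_0|$ and $q=n-p$. Only terms with $p,q\ge1$ survive the
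average. The function $\cC$ follows from the generating function
\begin{equation}\label{genf}
\cZ(s)=\Big\langle\prod_{j=1}^n
\frac{\zeta_j^{r_j}(s_j)}{\zeta_j^{r_j}(s_{n+j})}\Big\rangle\;,\qquad
\cC=\partial_{s_1}\cdots\partial_{s_n}\cZ\,\big|_{s_{n+j}=s_j}\;.
\end{equation}

We label the $2n$ determinants in (\ref{genf}) by an index $a$, with
$\epsilon_a=-1$ for numerators and $\epsilon_a=+1$ for denominators. Let
$e_j$ be the unit vectors of $\mathbb Z^n$, and put $e_{n+j}=e_j$,
$r_{n+j}=r_j$ and $\sigma_a=r_as_a$.

We will also need to regroup the numerators. For a subset
$w\subset\{1,\ldots,n\}$ with $p$ elements, let $I_w^+$ consist of $w$
and of the denominators with $r_a=+$. The remaining indices form
$I_w^-$. To $w$ we attach the number
\begin{equation}\label{uw}
u_w=\sum_{j\in w_0}\sigma_j-\sum_{j\in w}\sigma_j
=\sum_{j\in w_0\setminus w}s_j+\sum_{j\in w\setminus w_0}s_j\;.
\end{equation}

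\section{Results from Random Matrix Theory}\label{sec:rmt}

Let $U$ be an $N\times N$ matrix from the circular unitary ensemble
($\kappa=1$) or the circular orthogonal ensemble ($\kappa=2$). The
system at $X_j$ is modelled by $U_j=W_j^{1/2}UW_j^{1/2}$ with a fixed
diagonal unitary matrix $W_j$, and
\begin{equation}
\zeta_j^\pm(s)=\det\big(1-\ee^{-s/N}U_j^{\pm1}\big)\;.
\end{equation}
We collect the $m$-th eigenphases of $W_1,\ldots,W_n$ in a vector
$\theta_m^{(N)}\in\mathbb R^n$, and order these vectors by decreasing
length. Unfolding means that $\sum_m\theta_m^{(N)}=0$. As $N\to\infty$
we require
\begin{equation}\label{limtheta}
\theta_m^{(N)}\to\theta_m\quad\text{for each }m\;,\qquad
\sum_m\theta_{m,j}^{(N)}\theta_{m,k}^{(N)}\to
D_{jk}+\sum_m\theta_{m,j}\theta_{m,k}\;.
\end{equation}
Every sequence with bounded $\sum_m|\theta_m^{(N)}|^2$ has a subsequence
of this kind. Any positive semidefinite $D$ and any square summable
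sequence $\theta_m$ can occur. For $k\in\mathbb Z^n$ the sum
$\sum_m(1-\ee^{\ci k\cdot\theta_m^{(N)}})$ tends to
\begin{equation}\label{psi}
\psi(k)=\tfrac12\,k\cdot Dk+\sum_m\big(1-\ee^{\ci k\cdot\theta_m}+\ci k\cdot\theta_m\big)\;.
\end{equation}

The limit of (\ref{genf}) is an integral over Efetov's manifold $\cM$,
whose standard properties we recall \cite{Efe97,Zir96b}. The
supermatrices have $\kappa$ rows for each index $a$, bosonic (B) for
denominators and fermionic (F) for numerators. Let $\Pi_w$ be the
projector onto $I_w^+$. The points of $\cM$ are projectors
$\Pi=(1+Q)/2$, and $\cM$ is covered by one chart for each $w$,
\begin{equation}\label{chart}
\Pi=\cT\,\Pi_w\cT^{-1}\;,\qquad
\cT=\begin{pmatrix}1&Z\\ \tilde Z&1\end{pmatrix}\;,
\end{equation}
where the blocks refer to $I_w^\pm$. Here $\tilde Z_\BB=Z_\BB^\dagger$,
$\|Z_\BB\|<1$ and $\tilde Z_\FF=-Z_\FF^\dagger$. For $\kappa=2$ the
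matrix $\tilde Z$ is also the transpose of $Z$ with respect to a
bilinear form $(\cdot,\cdot)$, which is Euclidean on each bosonic pair
of rows and symplectic on each fermionic pair. The $\kappa\times\kappa$
blocks $Z_{ab}$ and $\tilde Z_{ba}$ together contain $2\kappa$
independent variables. These are real if $\epsilon_a=\epsilon_b$ and
anticommuting otherwise. In every chart the invariant measure $\ud\Pi$
is the flat measure $\ud Z$, which we normalize by
$\int\ud Z\,\exp(-\Str Z\tilde Z/\kappa)=1$.

The ordinary manifold $\cM_0$ underlying $\cM$ is the product of the
ball $\|Z_\BB\|<1$ and a complex or quaternionic Grassmannian. It is
homogeneous under $G=\mathrm U(p,q)\times\mathrm U(n)$ or
$G=\mathrm{SO}_0(2p,2q)\times\mathrm{USp}(2n)$, respectively. Let
$\Pi(\xi)$ denote (\ref{chart}) for $w=w_0$ when $Z$ and $\tilde Z$
contain only their anticommuting entries $\xi$. Then the integral over
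$\cM$ has the global form
\begin{equation}\label{global}
\int\ud\Pi\,H(\Pi)=\int_G\ud g\int\ud\xi\,\nu(\xi)\,H\big(g\,\Pi(\xi)g^{-1}\big)
\end{equation}
with a fixed polynomial $\nu$. We measure the distance to infinity by
$\cR=(1-\|Z_\BB\|^2)^{-1}$. The entries of $g$ and $\Pi$, and the volume
of $\cM_0$, grow at most like powers of $\cR$.

Let $\sigma=\operatorname{diag}(\sigma_a)$, let $P_j$ project onto the
indices $j$ and $n+j$, and write $\hat\theta=\sum_j\theta_jP_j$ for
$\theta\in\mathbb R^n$. We show in appendix~\ref{app:rmt} that for
$\Re s_a>0$ the limit $N\to\infty$ of (\ref{genf}) is
\begin{equation}\label{zrmt}
\cZ^{\text{RMT}}(s)=\int\ud\Pi\;\ee^{-f(\Pi)}\,\cW(\Pi)\;,\qquad
f(\Pi)=\frac1\kappa\Str\sigma(\Pi-\Pi_{w_0})\;,
\end{equation}
where
\begin{align}\label{weight}
\cW(\Pi)={}&\exp\Big(-\frac1{4\kappa}\sum_{j,k}D_{jk}\Str[P_j,\Pi][P_k,\Pi]\Big)
\notag\\
&\times\prod_m\Big\{\ee^{\ci\Str\hat\theta_m\Pi}\,
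\Sdet\big(1-\Pi+\ee^{-\ci\hat\theta_m}\Pi\big)\Big\}^{-1/\kappa}\;.
\end{align}
We also show there that $\cW$ is real analytic on all of $\cM$ and
bounded by a power of $\cR$. The first line of (\ref{weight}) is the
multi-parameter form of the weight in \cite{SA93}. The second is of the
type found for localized perturbations in \cite{SMS02,MSS03}.

For the comparison with orbit sums we need the Taylor series of the
exponent at $\Pi_w$. It is $\ee^{-f}\cW=\ee^{-u_w-\cS_w(Z)}$ with
\begin{equation}\label{action}
\cS_w(Z)=\sum_{l\ge1}\frac1{\kappa l}\sum_{a_i\in I_w^+,\;b_i\in I_w^-}
\Gamma_{a_1b_1\ldots a_lb_l}\,
\Str\big(Z_{a_1b_1}\tilde Z_{b_1a_2}\cdots Z_{a_lb_l}\tilde Z_{b_la_1}\big)\;,
\end{equation}
\begin{equation}\label{gamma}
\Gamma_{a_1b_1\ldots a_lb_l}=\sum_{i=1}^l(\sigma_{a_i}-\sigma_{b_i})
+\psi\Big(\sum_{i=1}^l(e_{a_i}-e_{b_i})\Big)\;.
\end{equation}

\section{Semiclassical approximation}\label{sec:semi}

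Integrating the trace formula \cite{Gut71} gives
\begin{equation}\label{zeta}
\zeta_j^\pm(s)\approx\exp\Big(-\sum_\gamma\frac{A_\gamma^\pm}{T_\gamma}\,
\ee^{\pm\ci S_\gamma/\hbar\pm\ci\phi_j(\gamma)-sT_\gamma/T_H}\Big)\;.
\end{equation}
Here $S_\gamma$, $T_\gamma$ and $A_\gamma^+=(A_\gamma^-)^*$ are the
action, period and amplitude of the orbit $\gamma$ at $(E,X_0)$, and
$\hbar\phi_j(\gamma)=S_\gamma(E_j,X_j)-S_\gamma(E,X_0)$. Expanding the
exponential produces a sum over pseudo-orbits. Besides (\ref{zeta}) we
make three assumptions.

\begin{itemize}
\item[(A1)] The contributions that survive the energy average come from
sets of orbits that coincide, up to time reversal if $\kappa=2$, or that
differ in encounters. They are counted by the ergodic rules of
\cite{HO84,MHBHA05,MHABH09}.
\item[(A2)] The numerators in (\ref{genf}) are treated by the
Riemann--Siegel prescription of \cite{KM07,MHABH09,NM09}. Each
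$\zeta_j^\pm(s)$ is replaced by
$\zeta_j^\pm(s)+\ee^{\pm2\pi\ci\bar N-s}\zeta_j^\mp(-s)$. Each resulting
orbit sum is evaluated where it converges and then continued in $s$.
\item[(A3)] The vector $\phi=(\phi_1,\ldots,\phi_n)$ that accumulates
along a piece of orbit of duration $\tau T_H$ satisfies
\begin{equation}\label{levy}
\langle\ee^{\ci k\cdot\phi}\rangle=\ee^{-\tau\psi(k)}\;,
\end{equation}
with $\psi$ of the form (\ref{psi}). Pieces that follow each other
closely, or do so after time reversal if $\kappa=2$, accumulate the same
$\phi$. Otherwise the phases are independent of each other and of the
actions and amplitudes.
\end{itemize}

Assumption (A3) extends that of \cite{KS07}. A single smooth parameter
with unfolded values $x_j$ corresponds to $\theta_m=0$ and
$D_{jk}=4\pi^2x_jx_k/\kappa$. Then $\psi(l(e_1-e_2))=Bl^2$ with
$B=2\pi^2(x_1-x_2)^2/\kappa$, as in \cite{KS07}. Several smooth
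parameters give a matrix $D$ of higher rank.

The sum over $m$ in (\ref{psi}) describes a perturbation of a small
region, which an orbit visits at random times (compare \cite{GWRJ08}).
The $m$-th channel of the region is entered at the rate $1/T_H$, and
each visit adds $\theta_m$ to $\phi$. The term linear in $\theta_m$ is
the unfolding, which removes the mean of $\phi$. This picture is best
motivated for a region that is wide compared with the wavelength. As is
customary in transport theory \cite{HMBH06}, we adopt it for any number
of channels.

When (A2) is inserted into (\ref{genf}), the phases
$\ee^{\pm2\pi\ci\bar N}$ cancel only if exactly $p$ numerators are of
type $+$. These form a set $w$, and by (\ref{uw})
\begin{equation}\label{rs}
\cZ(s)\sim\sum_w\ee^{-u_w}\cZ_w(s)\;,\qquad
\cZ_w=\Big\langle\prod_{a\in I_w^+}\zeta_a^+(\sigma_a)^{-\epsilon_a}
\prod_{b\in I_w^-}\zeta_b^-(-\sigma_b)^{-\epsilon_b}\Big\rangle\;,
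\end{equation}
where $\zeta_{n+j}=\zeta_j$ and every factor stands for the orbit sum
(\ref{zeta}). At real energies the terms with $w\ne w_0$ oscillate.

In the diagonal approximation an orbit from a factor $a\in I_w^+$ is
paired with itself or its time reverse in a factor $b\in I_w^-$. By
(\ref{levy}) a pair of period $\tau T_H$ has the weight
$\epsilon_a\epsilon_b\ee^{-\Gamma_{ab}\tau}$, where $\Gamma_{ab}$ is the
case $l=1$ of (\ref{gamma}). The sum rule of \cite{HO84} then yields
\begin{equation}\label{diag}
\cZ_w^{\text{diag}}=\exp\Big(\kappa\int_0^\infty\frac{\ud\tau}\tau
\sum_{a,b}\epsilon_a\epsilon_b\,\ee^{-\Gamma_{ab}\tau}\Big)
=\prod_{a\in I_w^+,\;b\in I_w^-}\Gamma_{ab}^{-\kappa\epsilon_a\epsilon_b}\;.
\end{equation}
The integral converges at $\tau=0$ because
$\sum_{a,b}\epsilon_a\epsilon_b=0$.

\section{Off-diagonal contributions}\label{sec:off}

We first recall from \cite{MHABH09} how correlated sets of orbits are
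enumerated. An $l$-encounter, $l\ge2$, has $l$ left and $l$ right ends.
They are numbered such that the orbits of type $-$ join left end $i$ to
right end $i$, while those of type $+$ join left end $i$ to right end
$i-1$ modulo $l$. A structure consists of the following data:
\begin{itemize}
\item $V$ numbered encounters of sizes $l_\alpha$, with
$L=\sum_\alpha l_\alpha$;
\item a pairing of their $2L$ ends by $L$ links, which for $\kappa=1$
must lead from right ends to left ends;
\item for each of the resulting closed orbits an index in $I_w^+$ or
$I_w^-$, according to its type, and for $\kappa=2$ a sense of traversal.
\end{itemize}
The sum over structures overcounts by the factor
$V!\prod_\alpha\kappa l_\alpha$. This is because one can renumber the
encounters, choose the first stretch of each, and for $\kappa=2$
exchange its two sides. Every orbit carries the sign $\epsilon_a$ of its
index. The orbits that take part in no encounter supply the factor
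(\ref{diag}).

Now we include the parameters. A link is traversed by one orbit with
index $a\in I_w^+$ and one with index $b\in I_w^-$, so its phase is
$(e_a-e_b)\cdot\phi$. The integral over its duration is
\begin{equation}\label{link}
\int_0^\infty\ud t\;\ee^{-\Gamma_{ab}t/T_H}=\frac{T_H}{\Gamma_{ab}}\;.
\end{equation}
An encounter $\alpha$ is traversed by stretches with indices
$a_1,\ldots,a_l$ and $b_1,\ldots,b_l$. They all accumulate the same
vector $\phi$, so the total phase is
$\sum_i(e_{a_i}-e_{b_i})\cdot\phi$. Together with the energy dependence
this gives $\exp(-\Gamma_\alpha t_{\text{enc}}/T_H)$, where
$t_{\text{enc}}$ is the duration of the encounter and
$\Gamma_\alpha=\Gamma_{a_1b_1\ldots a_lb_l}$. Let $\mathsf s$ and
$\mathsf u$ be the stable and unstable separations of the stretches, and
$\Omega$ the volume of the energy shell. In the integral over the
separations only the term independent of $t_{\text{enc}}$ contributes
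\cite{MHBHA05}, so
\begin{equation}\label{enc}
\int\frac{\ud^{l-1}\mathsf s\,\ud^{l-1}\mathsf u}{\Omega^{l-1}t_{\text{enc}}}\;
\ee^{\ci\mathsf s\cdot\mathsf u/\hbar}\,\ee^{-\Gamma_\alpha t_{\text{enc}}/T_H}
\approx-\frac{\Gamma_\alpha}{T_H^{\,l}}\;.
\end{equation}
The powers of $T_H$ in (\ref{link}) and (\ref{enc}) cancel, and we find
\begin{equation}\label{semi}
\cZ_w=\cZ_w^{\text{diag}}\sum_{\text{structures}}
\frac{\prod_{\text{orbits}}\epsilon_a}{V!\prod_\alpha\kappa l_\alpha}\;
\frac{\prod_\alpha(-\Gamma_\alpha)}{\prod_{\text{links}}\Gamma_{ab}}\;,
\end{equation}
where the empty structure contributes one. This is the complete
semiclassical expansion.

If $s$ is replaced by $\lambda s$, a structure is of order
$\lambda^{V-L}$, and there are finitely many structures for each value
of $L-V$. The diagonal factor is of order one. So (\ref{semi}) defines a
formal series
\begin{equation}\label{series}
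\cZ_w(\lambda s)=\sum_{k\ge0}c_{w,k}(s)\,\lambda^{-k}
\end{equation}
whose coefficients are rational functions of $s$.

The series (\ref{semi}) is the Gaussian perturbation series of
$\int\ud Z\,\ee^{-\cS_w(Z)}$. To see this, keep the term $l=1$ of
(\ref{action}) in the exponent. The $2\kappa$ variables of the pair
$(a,b)$ give $\Gamma_{ab}^{-\kappa}$ if they commute and
$\Gamma_{ab}^{\kappa}$ if they anticommute, which reproduces
(\ref{diag}). Expanding the other terms gives $1/V!$ and a factor
$-\Gamma_\alpha/(\kappa l_\alpha)$ for each supertrace.

Regard $Z_{a_ib_i}$ as left end $i$ and $\tilde Z_{b_ia_{i+1}}$ as right
end $i$ of an encounter. The index $b_i$ then joins left end $i$ to
right end $i$, and the index $a_i$ joins left end $i$ to right end
$i-1$, just as the two types of orbits do. Wick's theorem sums over the
pairings of the ends, with a factor $1/\Gamma_{ab}$ for each pair. For
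$\kappa=1$ a $Z$ can only be paired with a $\tilde Z$. For $\kappa=2$
all pairings occur, since $\tilde Z$ is the transpose of $Z$. Finally,
each closed index line is an orbit. It contributes the supertrace of the
projector onto its index, which is $\kappa\epsilon_a$, and this accounts
for the sign and the senses of traversal. All factors in (\ref{semi})
are thus recovered.

\section{Summation of the expansions}\label{sec:sum}

The series (\ref{series}) diverge in general, so their agreement with a
perturbation series does not yet determine the correlation functions. We
therefore go to the time domain. Termwise inversion of the Laplace
transform in $\lambda$ gives $c_{w,0}\delta(u)$ plus the power series
\begin{equation}\label{borel}
\rho_w(u)=\sum_{k\ge1}c_{w,k}\frac{u^{k-1}}{(k-1)!}\;.
\end{equation}
For $w=w_0$ the variable is $u=\sum_as_a\tau_a$, where $\tau_aT_H$ is
the duration of the pseudo-orbit with index $a$. We call the numbers
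$u_w$ thresholds. They take over the role of the Heisenberg time.

\medskip
\noindent{\bf Main result.} {\it Let $\kappa=1$ or $2$, $n\ge2$, and let
$\psi$ be any function of the form (\ref{psi}). Let all $s_a$ be
positive, with $\sigma_1,\ldots,\sigma_n$ distinct. Then the $c_{w,k}$
are finite at $s$, and the following statements hold.
\begin{itemize}
\item[(i)] Every series $\rho_w$ has a positive radius of convergence.
\item[(ii)] Start with $\rho=0$ for $u<0$. At each threshold $u_*$ add
the series $\rho_w(u-u_*)$ for all $w$ with $u_w=u_*$, and continue the
sum analytically along the real axis to the next threshold. This
continuation meets no singularity, and it defines $\rho(u)$ for all $u$.
\item[(iii)] The function $\rho$ is a tempered distribution, and its
Laplace transform satisfies, for $\Re\lambda>0$,
\begin{equation}\label{main}
\sum_wc_{w,0}\,\ee^{-\lambda u_w}+\int_0^\infty\ud u\;\rho(u)\,\ee^{-\lambda u}
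=\cZ^{\text{\rm RMT}}(\lambda s)\;.
\end{equation}
\end{itemize}
The same holds for every derivative of (\ref{rs}) with respect to the
$s_a$, and in particular for $\cC$.}
\medskip

Since $\cZ^{\text{RMT}}$ is analytic for $\Re s_a>0$, equation
(\ref{main}) fixes it there, and hence fixes $R_n$. We prove the result
in three steps.

\medskip
{\it Reduction to ordinary integrals.} We insert (\ref{global}) into
(\ref{zrmt}). The function $f$ is the sum of its restriction $f_0$ to
$\cM_0$ and a nilpotent part. The integral over $\xi$ therefore leaves a
finite sum
\begin{equation}\label{finite}
\cZ^{\text{RMT}}(\lambda s)=\sum_{i}\lambda^i\int_{\cM_0}h_i\,\ee^{-\lambda f_0}\;,
\end{equation}
where the functions $h_i$ are real analytic and bounded by a power of
$\cR$.

The function $f_0$ has a bosonic and a fermionic part. With $Z=Z_\BB$
the bosonic part is
\begin{equation}
\frac1\kappa\Tr\Big(s_+\frac{ZZ^\dagger}{1-ZZ^\dagger}\Big)+
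\frac1\kappa\Tr\Big(s_-\frac{Z^\dagger Z}{1-Z^\dagger Z}\Big)\;,
\end{equation}
where $s_\pm$ are the positive diagonal matrices formed from the $s_a$
of the denominators. It grows like $\cR$ and has a positive radial
derivative for $Z\neq0$, so its only critical point is $Z=0$.

The fermionic part is $-\Tr[\sigma(\Pi-\Pi_{w_0})]_\FF/\kappa$. It is
stationary if and only if $\Pi_\FF$ commutes with $\sigma_\FF$. As
$\sigma_1,\ldots,\sigma_n$ are distinct, $\Pi_\FF$ must then project
onto $p$ of the complex or quaternionic coordinate axes.

Thus $f_0$ is proper and non-negative, its critical points are the
$\Pi_w$, and its critical values are the $u_w$. By (\ref{action}) its
quadratic part at $\Pi_w$ is
\begin{equation}\label{hess}
\frac1\kappa\sum_{\substack{a\in I_w^+,\;b\in I_w^-\\ \epsilon_a=\epsilon_b}}
(\sigma_a-\sigma_b)\Tr Z_{ab}Z_{ab}^\dagger\;.
\end{equation}
No coefficient in (\ref{hess}) vanishes, and each multiplies $2\kappa$
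real variables. So every critical point is non-degenerate and has an
{\em even} number of ascending and of descending directions.

\medskip
{\it Analytic structure in the time domain.} Define
\begin{equation}\label{push}
\varrho_i(u)=\int_{\cM_0}h_i\,\delta(u-f_0)\;,\qquad
\varrho=\sum_i\frac{\ud^i\varrho_i}{\ud u^i}\;,
\end{equation}
with derivatives in the sense of distributions. Then $\varrho$ is
tempered and vanishes for $u<0$. By (\ref{finite}) its Laplace transform
is $\cZ^{\text{RMT}}(\lambda s)$.

In appendix~\ref{app:level} we show that each $\varrho_i$ is analytic
away from the thresholds. Near a threshold it is an analytic function
plus the contributions of small balls around the critical points at that
level. Because of the evenness just noted, the contribution of each ball
can be continued analytically across the threshold from either side.
After differentiation, the ball around $\Pi_w$ therefore contributes to
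$\varrho$ an analytic function plus
\begin{equation}\label{sing}
\Theta(u-u_w)\,\beta_w(u-u_w)+\sum_{i\ge0}d_{w,i}\,\delta^{(i)}(u-u_w)\;.
\end{equation}
Here $\Theta$ is the step function, $\beta_w$ is analytic near zero, and
the sum is finite.

\medskip
{\it Identification of the jumps.} Let $\chi$ be a smooth function on
$\cM_0$ that equals one on this ball and vanishes outside a slightly
larger one. We insert it into (\ref{finite}) and expand the result in
two ways as $\lambda\to\ci\infty$.

With $\chi$ inserted, $\varrho$ becomes a compactly supported
distribution whose only singularity is (\ref{sing}). Integration by
parts gives the asymptotic series
\begin{equation}\label{asy}
\ee^{-\lambda u_w}\Big(\sum_{i\ge0}d_{w,i}\lambda^i+
\sum_{k\ge1}\beta_w^{(k-1)}(0)\,\lambda^{-k}\Big)\;.
\end{equation}

The same quantity is $\int\ud\Pi\,\chi\,\ee^{-\lambda f}\cW$. Its
integrand has compact support inside the chart (\ref{chart}), so we can
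change to the variables $Z$ without boundary terms. The measure is then
flat, and $\chi=1$ near the only stationary point $Z=0$. The stationary
phase expansion is hence $\ee^{-\lambda u_w}$ times the Gaussian
perturbation series of $\int\ud Z\,\ee^{-\cS_w}$ at $\lambda s$, ordered
in powers of $1/\lambda$. By section~\ref{sec:off} this is
(\ref{series}). Stationary phase coefficients can only have poles where
(\ref{hess}) degenerates. So the apparent poles of (\ref{semi}) that
involve one numerator and one denominator cancel, and the $c_{w,k}$ are
finite.

Comparison with (\ref{asy}) gives $d_{w,i}=0$ for $i\ge1$,
$d_{w,0}=c_{w,0}$ and $\beta_w^{(k-1)}(0)=c_{w,k}$. Thus $\rho_w$ is the
Taylor series of the analytic function $\beta_w$, which proves (i). The
function $\varrho-\sum_wc_{w,0}\delta(u-u_w)$ vanishes for $u<0$, is
analytic on each closed interval between thresholds and beyond the last
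one, and jumps by the $\rho_w$. It is therefore the function $\rho$
constructed in (ii). This proves (ii) and (iii).

A derivative with respect to $s_a$ only multiplies $\cW$ by a polynomial
in $\Pi$, and stationary phase expansions may be differentiated with
respect to parameters. So the proof applies to the derivatives as well.

\section{Two-point and three-point functions}\label{sec:ex}

For $n=2$ and $r=(+,-)$ we have
$\cC=\int_0^\infty\ud\tau\,K(\tau)\,\ee^{-(s_1+s_2)\tau}$, where $K$ is
the parametric form factor. We choose $s_1+s_2=1$. Then $\rho=K$, and
the thresholds are $\tau=0$ and $\tau=1$.

In $\cZ_{w_0}$ each orbit can belong to a numerator or to a denominator.
The two choices cancel at $s_{n+j}=s_j$ unless a derivative acts on that
orbit. Only pairs of single orbits survive in $\cC$, so for Gaussian
phases $\rho_{w_0}$ is the small $\tau$ series of \cite{KS07}.

Put $\psi_l=\psi(l(e_1-e_2))$,
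$B=(D_{11}+D_{22})/2-D_{12}$ and
$\vartheta_m=\theta_{m,1}-\theta_{m,2}$. By (\ref{action}),
\begin{equation}
-\kappa\ln\cW=\sum_{l\ge1}\frac{\psi_l}l\Str(Z\tilde Z)^l
=\Str F\Big(\frac{Z\tilde Z}{1-Z\tilde Z}\Big)\;,
\end{equation}
where
\begin{equation}
F(y)=By(1+y)+\sum_m\Big[\ln\big(1+(1-\ee^{\ci\vartheta_m})y\big)+\ci\vartheta_my\Big]\;.
\end{equation}
This depends only on Efetov's radial variables. The angular integrations
in (\ref{zrmt}) are therefore those of \cite{Efe97,SA93}, and only the
radial weight changes. For all $\tau>0$ the sum of the periodic orbit
expansions is
\begin{equation}\label{kun}
K(\tau)=\int_0^{\min(\tau,1)}\ud y\;\ee^{F(-y)-F(\tau-y)}
\end{equation}
without TRS, and
\begin{align}\label{korth}
K(\tau)={}&\int_{-1}^1\ud\mu\int_1^\infty\ud\mu_1\int_1^\infty\ud\mu_2\;
\frac{4\tau^2(1-\mu^2)\,\delta(\mu_1\mu_2-\mu-2\tau)}
{(\mu^2+\mu_1^2+\mu_2^2-2\mu\mu_1\mu_2-1)^2}\notag\\
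&\times\exp\Big[F\Big(\frac{\mu-1}2\Big)-\frac{F(y_+)+F(y_-)}2\Big]
\end{align}
with TRS, where $2y_\pm=\mu_1\mu_2-1\pm\sqrt{(\mu_1^2-1)(\mu_2^2-1)}$.
For $\vartheta_m=0$ these are the form factors of \cite{SA93}. In
particular, the agreement found up to $\tau^7$ in \cite{KS07} holds to
all orders.

We check the summation against the lowest structures for $\kappa=1$. Two
2-encounters and one 3-encounter contribute
\begin{equation}
\frac{(2\lambda+\psi_2)^2}{4(\lambda+\psi_1)^4}-\frac{3\lambda+\psi_3}{3(\lambda+\psi_1)^3}
\end{equation}
to the Laplace transform of $K/\tau^2$. With the diagonal term this
gives
\begin{equation}
K(\tau)=\ee^{-\psi_1\tau}\Big[\tau-\frac{\psi_3-3\psi_2+3\psi_1}6\,\tau^4
+\frac{(\psi_2-2\psi_1)^2}{24}\,\tau^5+\ldots\Big]\;,
\end{equation}
which is also the expansion of (\ref{kun}). The term in $\tau^4$
vanishes for Gaussian phases.

For a check beyond the Heisenberg time take $\vartheta_m=0$ and
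$w=\{2\}$. The diagonal term and the structures with one 2-encounter
contribute
\begin{equation}\label{osc}
\frac{\ee^{-\lambda}}{B^2-\lambda^2}
\Big[1-\frac{2B}{(\lambda+B)^2}+\frac{2B}{(\lambda-B)^2}\Big]
=-\ee^{-\lambda}\Big[\frac1{\lambda^2}+\frac{B^2}{\lambda^4}+\frac{8B^2}{\lambda^5}+\ldots\Big]
\end{equation}
to $\cC$. With $u=\tau-1$, the jump of (\ref{kun}) at $\tau=1$ is
\begin{equation}
-\frac{\sinh(Bu(1+u))}{B(1+u)}=-u-\frac{B^2u^3}6-\frac{B^2u^4}3-\ldots\;,
\end{equation}
and its termwise Laplace transform agrees with (\ref{osc}). This example
also shows why the series must be added before the transform is taken.
Each of the two grows like $\ee^{B\tau^2}$, and only their sum has a
Laplace transform.

For $n=3$, $r=(+,+,-)$ and $\kappa=1$ we write
\begin{equation}
\cC=\int_0^\infty\!\!\int_0^\infty\ud\tau_1\ud\tau_2\;K_3(\tau_1,\tau_2)\,
\ee^{-(s_1+s_3)\tau_1-(s_2+s_3)\tau_2}\;.
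\end{equation}
The leading structure has two orbits that merge into a third in a
2-encounter. Its encounter factor is
$\Gamma_{1323}=\Gamma_{13}+\Gamma_{23}+\Delta$, where
\begin{equation}
\Delta=\psi(e_1+e_2-2e_3)-\psi(e_1-e_3)-\psi(e_2-e_3)\;.
\end{equation}
Only the part $\Delta/(\Gamma_{13}\Gamma_{23})$ survives the three
derivatives, so the expansion starts with
\begin{equation}
K_3(\tau_1,\tau_2)=-\Delta\,\tau_1\tau_2(\tau_1+\tau_2)+\ldots\;.
\end{equation}
For one smooth parameter $\Delta=4\pi^2(x_1-x_3)(x_2-x_3)$. The
off-diagonal terms, which cancel for a single spectrum \cite{MN18b},
thus give the leading term here. Its sign depends on whether $x_3$ lies
between $x_1$ and $x_2$.

\section{Conclusions}\label{sec:con}

We have summed the periodic orbit expansions of the parametric
correlation functions of any order, for systems with and without TRS.
The sum equals the random matrix result at all times, for any number of
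parameters, and for smooth as well as localized perturbations. The
perturbation enters only through the function $\psi$. In an encounter
this function is evaluated at the total phase vector of the stretches,
and the same values are the Taylor coefficients of the random matrix
action.

The result concerns the expansion (\ref{rs}), (\ref{semi}). It does not
prove that an individual chaotic system satisfies (A1)--(A3), and this
remains open even without parameters. We have also left out
perturbations that change the symmetry, diffraction between channels,
and half-integer spin. In the last case the form factor has a
logarithmic singularity, so rule (ii) would have to be modified.

\appendix

\section{The supermatrix integral}\label{app:rmt}

Here we derive (\ref{zrmt})--(\ref{gamma}). The letter $c$ stands for
exponents that depend only on $n$.

For a diagonal matrix $v$ with one entry for each index $a$, let
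\begin{equation}
J(v,\Pi)=\Sdet(M)^{-1/\kappa}\;,\qquad M=1-\Pi+\ee^v\Pi\;.
\end{equation}
In the chart (\ref{chart}) we split $v$ into $v_+$ and $v_-$. Then
$M\cT=\big(\begin{smallmatrix}\ee^{v_+}&Z\\ \ee^{v_-}\tilde Z&1\end{smallmatrix}\big)$,
so
\begin{equation}\label{jchart}
\ee^{\Str v_+/\kappa}J(v,\Pi)=
\bigg[\frac{\Sdet(1-Z\tilde Z)}{\Sdet(1-\ee^{-v_+}Z\ee^{v_-}\tilde Z)}\bigg]^{1/\kappa}\;.
\end{equation}
With $v_m=\sigma/N-\ci\hat\theta_m^{(N)}$ we define
\begin{equation}
\cI_N(\Pi)=\ee^{\Str(\sigma\Pi_{w_0})/\kappa}\prod_{m=1}^NJ(v_m,\Pi)\;.
\end{equation}
Since $\sum_mv_m=\sigma$, this is $\ee^{-u_w}$ times the product over
$m$ of the right-hand sides of (\ref{jchart}).

\medskip
{\it A single factor.} We have
\begin{equation}\label{schur}
J^\kappa=\frac{\det(M_\FF-M_{\mathrm{FB}}M_\BB^{-1}M_{\mathrm{BF}})}{\det M_\BB}\;.
\end{equation}
Suppose that the bosonic entries of $\ee^{-v_+}$ and $\ee^{v_-}$ have
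modulus at most $t\le1$. We use Hua's inequality \cite{Hua55}, which
states that
$|\det(1-XZ^\dagger)|^2\ge\det(1-XX^\dagger)\det(1-ZZ^\dagger)$ for
contractions $X$ and $Z$. Take $Z=Z_\BB$ and $X=\ee^{-v_+}Z\ee^{v_-}$.
The singular values of $X$ are at most $t^2$ times those of $Z$, so on
$\cM_0$
\begin{equation}\label{hua}
\bigg|\frac{\det M_\BB}{\det(\ee^{v_+})_\BB}\bigg|^2
=\bigg|\frac{\det(1-XZ^\dagger)}{\det(1-ZZ^\dagger)}\bigg|^2
\ge1+(1-t^4)(\cR-1)\;.
\end{equation}
In particular $|\det M_\BB|\ge1$, and $M_\BB^{-1}=O(\cR^c)$ for bounded
$v$.

For $\kappa=2$ we must take a square root in (\ref{schur}). The
denominator has one because the ball is contractible. For the numerator,
replace $M$ by $1+y^{1/2}\Pi y^{1/2}$ with $y=\ee^v-1$, which changes
neither determinant. This matrix is symmetric with respect to the
orthosymplectic form that defines $\cM$. Its Schur complement is then
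self-dual, and the numerator is the square of a Pfaffian. Hence in both
classes $J$ is analytic on all of $\cM$ and is $O(\cR^c)$.

\medskip
{\it Finite $N$.} We show that for sufficiently large $N$ the average
(\ref{genf}) equals
\begin{equation}\label{finiteN}
\frac1{C_N}\int\ud\Pi\;\cI_N(\Pi)\;,\qquad
C_N=\int\ud\Pi\,\Sdet(1-Z\tilde Z)^{N/\kappa}\;,
\end{equation}
where $Z$ refers to the chart $w_0$. On $\cM_0$ the integrand of $C_N$
has its only maximum at $Z=0$, and the measure is invariant under
$Z\to Z/\sqrt N$. Laplace's method therefore gives $C_N\to1$.

Let $\Phi_m$ and $\Psi_m$, $m=1,\ldots,N$, be supervectors with indices
in $I_{w_0}^+$ and $I_{w_0}^-$. For $\kappa=1$ we use the colour-flavour
transformation \cite{Zir96a}, which holds when $N$ exceeds a bound that
depends only on the number of flavours \cite{Zir21}:
\begin{multline}\label{cf1}
\Big\langle\exp\sum_{m,m'}\big(U_{mm'}\bar\Phi_m\Phi_{m'}+U^\dagger_{mm'}\bar\Psi_m\Psi_{m'}\big)\Big\rangle\\
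=\frac1{C_N}\int\ud\Pi\,\Sdet(1-Z\tilde Z)^N
\exp\sum_m\big(\bar\Phi_mZ\Psi_m+\bar\Psi_m\tilde Z\Phi_m\big)\;.
\end{multline}
For $\kappa=2$ we need the corresponding identity of power series,
\begin{equation}\label{cf2}
\Big\langle\exp\frac12\sum_{m,m'}\big(U_{mm'}(\Phi_m,\Phi_{m'})+U^*_{mm'}(\Psi_m,\Psi_{m'})\big)\Big\rangle
=\frac1{C_N}\int\ud\Pi\;\mathcal E\;,
\end{equation}
where $\mathcal E=\Sdet(1-Z\tilde Z)^{N/2}\exp\sum_m(\Phi_m,Z\Psi_m)$.

To prove (\ref{cf2}), take a matrix $Y$ of the same type as $Z$ and put
\begin{equation}
\mathcal L_Y=\sum_m\big[(\Phi_m,Y\Psi_m)-(\nabla_{\Phi_m},Y\nabla_{\Psi_m})\big]\;,
\end{equation}
where $\nabla$ is the gradient with respect to the bilinear form. This
operator annihilates the left-hand side of (\ref{cf2}), because $U$ is
unitary. On the right-hand side,
\begin{equation}
\mathcal L_Y\mathcal E=
\Big[\sum_m\big(\Phi_m,(Y-Z\tilde YZ)\Psi_m\big)-N\Str Y\tilde Z\Big]\mathcal E\;.
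\end{equation}
This is the variation of $\mathcal E$ under $\delta Z=Y-Z\tilde YZ$,
which is an infinitesimal motion of $\cM$.

In particular, the $\mathcal L_Y$ with $Y$ in the FF block generate an
action of the simply connected group $\mathrm{USp}(2n)$ on the
finite-dimensional algebra of the anticommuting components of $\Phi$ and
$\Psi$, and $\mathcal E$ is covariant under it. So the Taylor
coefficients of $\mathcal E$ extend analytically from the chart to all
of $\cM$, and they are $O(\cR^{c-N/2})$. For large $N$ the invariance of
$\ud\Pi$ then shows that $\mathcal L_Y$ annihilates the right-hand side
of (\ref{cf2}) too.

Both sides have constant term one. Both are invariant when
$\mathrm U(N)$ acts on the index $m$ of $\Phi$, and by complex
conjugation on that of $\Psi$. If they differed, let $H$ be the lowest
homogeneous part of the difference. By the first fundamental theorem of
invariant theory \cite{How89}, $H$ is a polynomial without constant term
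in the sums $\sum_m\Phi_{m,i}\Psi_{m,i'}$, where $i$ and $i'$ label
components. The lowest order of the equations for $\mathcal L_Y$ says
that all operators
$\sum_m\partial_{\Phi_{m,i}}\partial_{\Psi_{m,i'}}$ annihilate $H$. In
the Fock scalar product these operators are, up to sign, the adjoints of
multiplication by those sums. So $H$ is orthogonal to itself and
vanishes. This proves (\ref{cf2}).

We now average (\ref{cf1}) or (\ref{cf2}) over $\Phi_m$ and $\Psi_m$ by
Wick's rule, with covariances $\ee^{-v_{m,+}}$ and $\ee^{v_{m,-}}$. The
left-hand side becomes (\ref{genf}). By (\ref{jchart}) the right-hand
side becomes (\ref{finiteN}). At first this is an identity of power
series in $z_a=\ee^{-s_a/N}$. For $|z_a|\le t<1$, each factor
(\ref{jchart}) is $O(\cR^{-1/(2\kappa)})$ on $\cM_0$ by (\ref{hua}), and
its nilpotent part is $O(\cR^c)$. Only a bounded number of factors can
contribute their nilpotent parts, so
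$\cI_N=O(\cR^{c-N/(2\kappa)})$. Both sides are thus holomorphic for
$|z_a|<1$, and they agree there.

\medskip
{\it The limit $N\to\infty$.} By (\ref{limtheta}) and the ordering,
$|\theta_m^{(N)}|=O(m^{-1/2})$ uniformly in $N$. Fix $m_0$ such that
$\|v_m\|\le1/4$ for $m>m_0$ and large $N$. For these $m$ the block
$M_\FF$ also has a bounded inverse on $\cM_0$, and Taylor's theorem
along the segment from $0$ to $v_m$ gives
\begin{equation}\label{taylor}
-\kappa\ln J(v_m,\Pi)=\Str v_m\Pi-\tfrac14\Str[v_m,\Pi]^2+O(\|v_m\|^3\cR^c)\;.
\end{equation}
We sum over $m>m_0$, use $\sum_mv_m=\sigma$ and (\ref{limtheta}), and
let first $N$ and then $m_0$ tend to infinity. This gives
$\cI_N\to\ee^{-f}\cW$. The convergence is uniform on small complex
neighbourhoods of any point, so $\cW$ is analytic and the Taylor
coefficients converge. Expanding the logarithm of (\ref{jchart}) yields
(\ref{action}) with the coefficients
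\begin{equation}
\sum_m\Big[1-\exp\Big(-\frac1N\sum_i(\sigma_{a_i}-\sigma_{b_i})
+\ci\sum_i(e_{a_i}-e_{b_i})\cdot\theta_m^{(N)}\Big)\Big]\;,
\end{equation}
and these tend to (\ref{gamma}).

It remains to bound $\cI_N$ uniformly in $N$. The sums
$\sum_{m>m_0}v_m$ and $\sum_m\|v_m\|^2$ are bounded. By (\ref{taylor})
the nilpotent part of $\sum_{m>m_0}\ln J$ is then $O(\cR^c)$, and so is
its exponential. The same expansion shows that
$\prod_{m>m_0}\det M_\FF$ is bounded on $\cM_0$, because $\Pi_\FF$ is
bounded. The first $m_0$ factors are together $O(\cR^c)$. The remaining
bosonic determinants are estimated by (\ref{hua}) with
$t=\ee^{-\eta/N}$ and $\eta=\min_a\Re s_a$. Hence
\begin{equation}
\cI_N=O\Big(\cR^c\,\big[1+(1-\ee^{-4\eta/N})(\cR-1)\big]^{-(N-m_0)/(2\kappa)}\Big)\;.
\end{equation}
For $\eta>0$ this is bounded by a constant times any given negative
power of $\cR$, uniformly for large $N$. Dominated convergence gives
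(\ref{zrmt}). For $s=0$ the same estimate gives $\cW=O(\cR^c)$.

\section{Integrals over level sets}\label{app:level}

We establish the properties of $\int_{\cM_0}h\,\delta(u-f_0)$, for
analytic $h$, that were used in section~\ref{sec:sum}. Shift $f_0$ so
that the value of interest is $u=0$. At each critical point on this
level, the analytic Morse lemma provides coordinates
$x\in\mathbb R^{2m_+}$ and $y\in\mathbb R^{2m_-}$ in which
$f_0=|x|^2-|y|^2$. Here $m_+\ge1$, because the bosonic directions
ascend. We cut out the balls $|x|^2+|y|^2<\varepsilon$.

Outside the balls, the level set $f_0=0$ is a compact analytic manifold
that meets the boundary spheres transversally. The flow of the analytic
vector field $\nabla f_0/|\nabla f_0|^2$ identifies the neighbouring
level sets with it. The outer contribution is then the integral of an
analytic function of $u$ and position over a compact domain. By the
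implicit function theorem the boundary of this domain moves analytically
with $u$. The outer contribution is therefore analytic at $u=0$. This
also settles the case of a regular value.

Inside a ball we average the density over the directions of $x$ and $y$.
For small $\varepsilon$ this gives a convergent power series
$A(|x|^2,|y|^2)$. If $m_-\ge1$, the contribution of the ball is
proportional to
\begin{equation}
\int_{\max(0,-u)}^{(\varepsilon-u)/2}\ud t\;(u+t)^{m_+-1}\,t^{m_--1}A(u+t,t)\;.
\end{equation}
The exponents are non-negative integers, so the integrand is analytic.
With either of the lower limits $0$ and $-u$, the integral is analytic
at $u=0$. If $m_-=0$, the contribution is proportional to
$\Theta(u)\,u^{m_+-1}A(u)$. In both cases it can be continued
analytically across $u=0$ from either side, as claimed.

\end{document}
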